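\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}

\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\M}{\mathbf M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\renewcommand{\epsilon}{\varepsilon}

\title[Multicorrelations along primes by shifting]
{A short proof of the decomposition of multicorrelation sequences along primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
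Le, Moreira and Richter proved that a multicorrelation sequence for commuting
transformations differs from a nilsequence by an error that is small on
average, both along the integers and along the primes. We give a short proof
of this theorem and of its polynomial extension. The required nilsequence is
a limit of shifts of a nilsequence that is only known to work along the
integers.
\end{abstract}

\maketitle

\section{Introduction}

Let $T_1,\dots,T_k$ be commuting measure preserving transformations of a
probability space $(X,\mu)$, and let $f_0,\dots,f_k\in L^\infty(\mu)$. The
associated \emph{multicorrelation sequence} is
\begin{equation}\label{eq:linear}
\alpha(n)=\int_X f_0\cdot T_1^nf_1\cdots T_k^nf_k\,d\mu .
\end{equation}

When $T_i=T^i$ for an ergodic $T$, Bergelson, Host and Kra \cite{BHK} showed
that $\alpha$ is a uniform limit of nilsequences plus an error that tends to
zero in uniform density. Leibman allowed polynomial iterates \cite{Lei10} and
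removed the ergodicity assumption \cite{Lei15}. Le \cite{Le} and Tao and
Ter\"av\"ainen \cite{TT} showed that the error is negligible along the primes
too. For general commuting transformations, Frantzikinakis \cite{Fra}
approximated $\alpha$ by nilsequences with an arbitrarily small mean error,
and Le \cite{Le} asked whether the error can be made small along the primes at
the same time. This was settled by Le, Moreira and Richter. Below, $\P$ is the
set of primes and $[N]=\{1,\dots,\lfloor N\rfloor\}$.

\begin{Maintheorem}[{\cite[Theorem A]{LMR}}]\label{thm:A}
Let $\alpha$ be as in \eqref{eq:linear} and let $\epsilon>0$. Then some
$k$-step nilsequence $\psi$ satisfies both
\begin{equation}\label{eq:integers}
\lim_{N-M\to\infty}\frac1{N-M}\sum_{n=M}^{N-1}|\alpha(n)-\psi(n)|\le\epsilon
\end{equation}
and
\[
\lim_{N\to\infty}\frac1{|\P\cap[N]|}\sum_{p\in\P\cap[N]}
|\alpha(p)-\psi(p)|\le\epsilon .
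\]
\end{Maintheorem}

They also obtained a version with polynomial iterates.

\begin{Maintheorem}[{\cite[Theorem B]{LMR}}]\label{thm:B}
For $i\in[m]$ and $j\in[k]$, let $T_{i,j}$ be commuting measure preserving
transformations of $(X,\mu)$, and let $Q_{i,j}\in\Q[x]$ map $\N$ into
$\Z$.\footnote{A transformation that is raised to a negative power is
understood to be invertible.} For $f_0,\dots,f_k\in L^\infty(\mu)$, put
\[
\alpha(n)=\int_X f_0\cdot\prod_{j=1}^k
\Big(\prod_{i=1}^mT_{i,j}^{Q_{i,j}(n)}\Big)f_j\,d\mu .
\]
There is $\ell$, depending only on $m$, $k$ and $\max\deg Q_{i,j}$, such that
for all $\epsilon>0$, $r\in\N$ and $s\in\Z$, some $\ell$-step nilsequence
$\psi$ satisfies both \eqref{eq:integers} and
\[
\lim_{N\to\infty}\frac1{|\P\cap[N]|}\sum_{p\in\P\cap[N]}
|\alpha(rp+s)-\psi(rp+s)|\le\epsilon .
\]
\end{Maintheorem}

We know of two routes to such results, and each begins by proving a stronger
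form of Frantzikinakis's theorem. In \cite{LMR}, the Furstenberg system of
$\alpha$ is identified as an inverse limit of nilsystems, and the Hahn--Banach
theorem is used to approximate $\alpha$ by convex combinations of dual
nilsequences. These are carried over to the primes by Gowers norm estimates and
a dense model theorem. The second route is to prove an exact decomposition,
with error zero in density, and then to apply the argument of \cite{TT}. Leng
\cite{Leng} proved the exact decomposition for \eqref{eq:linear} by means of a
new inverse theorem, and noted the consequence for primes. Andreevski and
Hern\'andez \cite{AH} recently found a much shorter proof of an exact
decomposition, valid for polynomial iterates and nilpotent actions. It combines
Frantzikinakis's theorem with Walsh's convergence theorem \cite{Wal} and an
induction on Walsh's notion of complexity.

We show that no stronger structure theorem is needed. We use the results of
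\cite{Fra} as they stand, together with the comparison between primes and
integers from \cite{FHK}; both papers are also inputs to \cite{LMR}. What
remains is a pigeonhole argument and the fact that a nilmanifold has finitely
many connected components. There is no induction, no dual function and no
analysis of a Furstenberg system, and a single argument gives both
inequalities in both theorems. The method does not yield the exact
decomposition.

\subsection{Proof strategy}
Up to a small error, the average of a multicorrelation sequence along the
primes equals its average along the integers against a periodic weight. As in
\cite{TT}, it follows that an error term which vanishes in density also
vanishes along the primes. For an error $|\alpha-\psi_2|^2$ that is merely
small, this reasoning is circular. The weight depends on the nilsequence
$\psi_2$, and it may concentrate exactly where $\psi_2$ is far from $\alpha$.
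This is the difficulty identified in \cite{LMR}.

We make no attempt to control $\psi_2$, and shift it instead. On average over
$h$, the shifted error $|\alpha(n+h)-\psi_2(n+h)|^2$ is small against any
periodic weight. So there is an arithmetic progression of good shifts $h$, for
which $\alpha(\cdot+h)$ is close to a nilsequence along the primes. It is then
enough to find a pointwise limit $\beta$ of good shifts of $\alpha$ that is
close to $\alpha$ in density. Indeed, the weight needed for $|\alpha-\beta|^2$
depends neither on the shifts nor on $\psi_2$, so it can be fixed at the
outset.

To find $\beta$, we take a coarser approximation $\psi_1$ of $\alpha$ and use
shifts along which $\psi_1$ returns to itself. Such shifts exist in every
infinite progression contained in $q\N$, where $q$ depends only on $\psi_1$.
Restricting $h$ to $q\N$ loses a factor $q$, which is harmless because $\psi_2$
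is chosen after $\psi_1$.

To our knowledge this shifting argument is new. Connected components of
nilmanifolds were used to study averages along primes in \cite{Le}. The idea of
getting the existence of the limits from Theorem~\ref{thm:Fra}(c) below is
taken from \cite{Fra,LMR}.

\medskip\noindent\textbf{Structure of the paper.}
Section~\ref{sec:prelim} states the results that we quote.
Section~\ref{sec:proof} contains the proofs of Theorems~\ref{thm:A}
and~\ref{thm:B}, and Section~\ref{sec:open} poses a question.

\section{Preliminaries}\label{sec:prelim}

\subsection{Means and shifts}
We write $\E$ for the average over a finite set. For a bounded sequence
$a\colon\N\to\C$ and an integer $h\ge0$, put $\sigma^ha(n)=a(n+h)$, and put
\[
\M(a)=\lim_{N-M\to\infty}\ \E_{n\in[M,N)}a(n)
\]
whenever this limit exists. If $\M(a)$ exists, then
\begin{equation}\label{eq:shift}
\sigma^{h_j}a\to a'\ \text{pointwise}\quad\Longrightarrow\quad
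\M(a')\ \text{exists and equals}\ \M(a).
\end{equation}
This is because the average of $a'$ over an interval is a limit of averages of
$a$ over intervals of the same length.

\subsection{Nilsystems and nilsequences}\label{sec:nil}
An \emph{$\ell$-step nilsystem} $(Y,T)$ consists of a quotient $Y=G/\Gamma$ of
an $\ell$-step nilpotent Lie group by a discrete cocompact subgroup, and the
translation $T$ by an element of $G$. An \emph{$\ell$-step nilsequence} is a
sequence $F(T^ny)$ with $F\in C(Y)$ and $y\in Y$.

The orbit closure of any point of a nilsystem is a compact submanifold on which
$T$ is minimal and uniquely ergodic (see \cite{Lei05} or
\cite[Chapter 11]{HK}). In particular $\M(\psi)$ exists for every nilsequence
$\psi$. Since $Y$ is compact, any sequence of shifts of an $\ell$-step
nilsequence has a subsequence that converges pointwise to an $\ell$-step
nilsequence.

\subsection{Multicorrelation sequences}\label{sec:corr}
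For $d\in\N$, let $\cC_d$ be the set of all sequences
\[
a(n)=\int_X\prod_{j=1}^dT^{Q_j(n)}f_j\,d\mu ,
\]
where $(T^v)_{v\in\Z^d}$ is a measure preserving action on some probability
space, $\|f_j\|_\infty\le d$, and each $Q_j\in\Z[x]^d$ has degree at most $d$.
The sets $\cC_d$ increase with $d$. Each is uniformly bounded and is closed
under shifts, conjugation and change of sign. If $a,b\in\cC_d$, then $ab$ and
$a+b$ lie in $\cC_{2d}$. For $ab$, take the product of the two systems. For
$a+b$, take their disjoint union, with mass $1/2$ on each part, and double the
first function. Hence
\begin{equation}\label{eq:difference}
|a-\sigma^ha|^2\in\cC_{4d}\qquad\text{for all }a\in\cC_d\text{ and }h\ge0 .
\end{equation}

Let $\cA$ be the closure of $\bigcup_d\cC_d$ in the uniform norm. It is an
algebra closed under shifts and conjugation. If $a\in\cA$ then $|a|\in\cA$,
because $|a|$ is a uniform limit of polynomials in $|a|^2$.

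Call $a$ an \emph{approximate $\ell$-step nilsequence} if for every $\delta>0$
there is an $\ell$-step nilsequence $\psi$ with $\M(|a-\psi|^2)\le\delta$.

\begin{theorem}[{Frantzikinakis
\cite[Theorems 1.1, 1.2 and Proposition 2.4]{Fra}}]\label{thm:Fra}
\leavevmode
\begin{enumerate}
\item[(a)] If the $T_i$ are invertible, then \eqref{eq:linear} is an
approximate $k$-step nilsequence.
\item[(b)] For every $d$ there is $\ell$ such that every member of $\cC_d$ is
an approximate $\ell$-step nilsequence.
\item[(c)] Every nilsequence belongs to $\cA$.
\end{enumerate}
\end{theorem}

By (b) and the Cauchy--Schwarz inequality, $\M(a)$ exists for all $a\in\cC_d$,
and hence for all $a\in\cA$. By (c), $\cA$ contains the periodic sequences.

\subsection{Primes and the $W$-trick}
Let $\Lambda'(n)=1_\P(n)\log n$ and let $\varphi$ be Euler's function. For
$w>2$ put
\[
W=\prod_{p\in\P,\ p<w}p,\qquad R_W=\{b\in[W]:(b,W)=1\},\qquad
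\Lambda_{W,b}(n)=\frac{\varphi(W)}{W}\Lambda'(Wn+b).
\]

\begin{theorem}[{Frantzikinakis, Host and Kra
\cite[Lemma 3.5 and Theorem 2.2]{FHK}}]\label{thm:FHK}
For every $d\in\N$,
\[
\lim_{w\to\infty}\ \limsup_{N\to\infty}\ \max_{b\in R_W}\ \sup_{a\in\cC_d}
\Big|\E_{n\in[N]}\big(\Lambda_{W,b}(n)-1\big)a(n)\Big|=0 .
\]
\end{theorem}

The uniformity in $a$ is part of the quoted statements. Lemma 3.5 of \cite{FHK}
bounds the inner average by
$C\|(\Lambda_{W,b}-1)1_{[N]}\|_{U^e(\Z/eN\Z)}+o(1)$, where $C$ and $e$ depend
only on $d$, and the term $o(1)$ depends only on $d$, $W$ and $b$. Theorem 2.2
of \cite{FHK}, which is due to Green, Tao and Ziegler \cite{GT10,GT12,GTZ},
says that the maximum over $b\in R_W$ of these Gowers norms tends to $0$ as
$N\to\infty$ and then $w\to\infty$. In \cite{LMR} this deep input is needed
only for the existence of the limit along the primes. We use it for the
inequality as well.

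\section{Decomposition along the primes}\label{sec:proof}

Fix $r\in\N$ and $s\in\Z$; Theorem~\ref{thm:A} needs only $r=1$ and $s=0$.
With the convention that $a(n)=0$ for $n\le0$, write
\[
P_N(a)=\E_{p\in\P\cap[N]}a(rp+s).
\]
We start by putting Theorem~\ref{thm:FHK} in a convenient form.

\begin{definition}\label{def:model}
A \emph{weight} is a periodic function $\nu\colon\Z\to[0,\infty)$ of mean $1$.
It is a \emph{$\delta$-model} for a family $\mathcal F$ of sequences if there
is $N_0$ such that
\[
\Big|P_N(a)-\E_{n\in[rN]}\nu(n)a(n)\Big|\le\delta
\qquad\text{for all }N\ge N_0\text{ and }a\in\mathcal F .
\]
\end{definition}

For fixed $N$ this inequality involves finitely many values of $a$. Therefore
\emph{a $\delta$-model for $\mathcal F$ is also a $\delta$-model for the family
of pointwise limits of members of $\mathcal F$.}

\begin{lemma}\label{lem:model}
Let $\delta>0$.
\begin{enumerate}
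\item[(i)] Each $\cC_d$ has a $\delta$-model.
\item[(ii)] For each $a\in\cA$, the family $\{\sigma^ha:h\ge0\}$ has a
$\delta$-model.
\item[(iii)] For each $a\in\cA$, the limit $\lim_NP_N(a)$ exists.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $a\in\cC_d$ and $c(n)=a(rn+s)$. The terms $o(1)$ below tend to $0$ as
$N\to\infty$ with $w$ fixed, uniformly in $a$. The prime number theorem gives
\[
\sum_{p\in\P\cap[N]}\Big|\frac1{|\P\cap[N]|}-\frac{\log p}N\Big|\to0,
\]
so $P_N(a)=\E_{n\in[N]}\Lambda'(n)c(n)+o(1)$. Splitting into residue classes
modulo $W$, we get
\[
P_N(a)=\E_{b\in R_W}\ \E_{n\in[N/W]}\Lambda_{W,b}(n)\,c(Wn+b)+o(1).
\]
The sequence $n\mapsto c(Wn+b)$ agrees with a member of $\cC_d$ for all
$n>|s|$. By Theorem~\ref{thm:FHK} we can thus fix $w$, independently of $a$, so
that replacing $\Lambda_{W,b}$ by $1$ changes the right side by at most
$\delta/2+o(1)$. After this replacement the right side is
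$\E_{n\in[rN]}\nu(n)a(n)+o(1)$, where $\nu$ is the weight equal to
$rW/\varphi(W)$ on $\{rn+s:n\in\Z,\ (n,W)=1\}$ and to $0$ elsewhere.

(ii) Choose $d$ and $a'\in\cC_d$ with $\|a-a'\|_\infty\le\delta/4$, and let
$\nu$ be a $(\delta/4)$-model for $\cC_d$. For every $h$ we have
$\sigma^ha'\in\cC_d$ and $\|\sigma^ha-\sigma^ha'\|_\infty\le\delta/4$. Since
$\E_{n\in[rN]}\nu(n)\le2$ for large $N$, the weight $\nu$ is a $\delta$-model
for the shifts of $a$.

(iii) With $\nu$ as in (ii) we have $\nu a\in\cA$, so
$\limsup_N|P_N(a)-\M(\nu a)|\le\delta$. As $\delta$ is arbitrary, $(P_N(a))$ is
a Cauchy sequence.
\end{proof}

The next lemma is a form of the standard fact that a connected minimal system
is totally minimal.

\begin{lemma}\label{lem:return}
For every nilsequence $\psi$ there is $q\in\N$ with the following property.
For all $t,L\in\N$ there are integers $n_j\ge0$ such that
$\sigma^{qt+Ln_j}\psi\to\psi$ pointwise.
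\end{lemma}

\begin{proof}
Write $\psi(n)=F(T^ny)$ and let $Y$ be the orbit closure of $y$. As a compact
manifold, $Y$ has finitely many connected components, and $T$ permutes them.
Choose $q$ so that $T^q$ preserves the component $Y_0$ containing $y$.

Given $L$, let $Z\subset Y$ be a minimal set for $T^L$. The closed sets
$Z,TZ,\dots,T^{L-1}Z$ are all minimal for $T^L$, so any two are equal or
disjoint. Their union is $T$-invariant and hence equals $Y$. Being connected,
$Y_0$ lies in one of them. That set contains both $y$ and $T^{qt}y$, so
$T^{qt+Ln_j}y\to y$ for some integers $n_j\ge0$. The claim follows by
continuity of $F$ and $T$.
\end{proof}

Both main theorems are special cases of the next result.

\begin{theorem}\label{thm:main}
Let $\alpha\in\cC_d$ be an approximate $\ell$-step nilsequence and let
$\epsilon>0$. Then there is an $\ell$-step nilsequence $\psi$ with
\[
\M(|\alpha-\psi|)\le\epsilon\qquad\text{and}\qquad
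\lim_{N\to\infty}P_N(|\alpha-\psi|)\le\epsilon .
\]
\end{theorem}

\begin{proof}
Put $\delta=\epsilon^2/14$, and make the following choices in order.
\begin{enumerate}
\item Let $\nu_1$ be a $\delta$-model for $\cC_{4d}$, and let
$B=\max\nu_1\ge1$.
\item Let $\psi_1$ be a nilsequence with $\M(|\alpha-\psi_1|^2)\le\delta/B$,
and let $q$ be the integer that Lemma~\ref{lem:return} assigns to $\psi_1$.
\item Let $\psi_2$ be an $\ell$-step nilsequence such that
$\omega=|\alpha-\psi_2|^2\in\cA$ satisfies $\M(\omega)\le\delta/q$.
\item Let $\nu_2$ be a $\delta$-model for $\{\sigma^h\omega:h\ge0\}$, and let
$L$ be a period of $\nu_2$.
\end{enumerate}

\smallskip\noindent\emph{Step 1: a progression of good shifts.}
For every $n$ we have
$\sum_{t=1}^L\nu_2(n-qt)\le\sum_{u=1}^{qL}\nu_2(n-u)=qL$. Since $\M$ is linear
and shift invariant on $\cA$, it follows that
\[
\E_{t\in[L]}\M(\nu_2\cdot\sigma^{qt}\omega)
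=\M\Big(\omega\cdot\E_{t\in[L]}\nu_2(\,\cdot-qt)\Big)
\le q\,\M(\omega)\le\delta .
\]
Fix $t\in[L]$ with $\M(\nu_2\cdot\sigma^{qt}\omega)\le\delta$.

\smallskip\noindent\emph{Step 2: passing to a limit.}
By Lemma~\ref{lem:return} there are $h_j=qt+Ln_j$ with
$\sigma^{h_j}\psi_1\to\psi_1$. After passing to a subsequence, we also have
pointwise limits
\[
\sigma^{h_j}\alpha\to\beta,\qquad\sigma^{h_j}\psi_2\to\psi,
\]
where $\beta$ is bounded and $\psi$ is an $\ell$-step nilsequence
(see Section~\ref{sec:nil}). As $\nu_2$ has period $L$,
\[
\sigma^{h_j}|\alpha-\psi_1|^2\to|\beta-\psi_1|^2,\qquad
\sigma^{h_j}\omega\to|\beta-\psi|^2,\qquad
\sigma^{Ln_j}(\nu_2\cdot\sigma^{qt}\omega)\to\nu_2|\beta-\psi|^2 .
\]
Applying \eqref{eq:shift} to these three limits gives
\begin{equation}\label{eq:three}
\M(|\beta-\psi_1|^2)\le\delta/B,\qquad
\M(|\beta-\psi|^2)\le\delta,\qquad
\M(\nu_2|\beta-\psi|^2)\le\delta .
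\end{equation}

\smallskip\noindent\emph{Step 3: the estimates.}
The sequence $|\beta-\psi|^2$ is a pointwise limit of shifts of $\omega$, so
$\nu_2$ is a $\delta$-model for it. By \eqref{eq:three},
\begin{equation}\label{eq:first}
\limsup_NP_N(|\beta-\psi|^2)\le\delta+\M(\nu_2|\beta-\psi|^2)\le2\delta .
\end{equation}
The sequence $|\alpha-\beta|^2$ is the pointwise limit of the sequences
$|\alpha-\sigma^{h_j}\alpha|^2$, which lie in $\cC_{4d}$ by
\eqref{eq:difference}. So $\nu_1$ is a $\delta$-model for it. Since
$\nu_1|\alpha-\beta|^2\le2B|\alpha-\psi_1|^2+2B|\beta-\psi_1|^2$, we get
\begin{equation}\label{eq:second}
\limsup_NP_N(|\alpha-\beta|^2)
\le\delta+2B\,\M(|\alpha-\psi_1|^2)+2B\,\M(|\beta-\psi_1|^2)\le5\delta .
\end{equation}

Both $|\alpha-\psi|$ and its square lie in $\cA$, so their averages converge
along the integers and, by Lemma~\ref{lem:model}(iii), along the primes. From
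\eqref{eq:first} and \eqref{eq:second},
\[
\lim_NP_N(|\alpha-\psi|^2)\le2(5\delta+2\delta)=\epsilon^2 .
\]
From the choice of $\psi_1$ and \eqref{eq:three},
\[
\M(|\alpha-\psi|^2)\le
3\big(\M(|\alpha-\psi_1|^2)+\M(|\psi_1-\beta|^2)+\M(|\beta-\psi|^2)\big)
\le9\delta\le\epsilon^2 .
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may assume that the $T_i$ are invertible, by passing to the natural
extension. Explicitly, Kolmogorov's theorem extends the law of the stationary
process $(T^vf_0,\dots,T^vf_k)_{v\in\Z_{\ge0}^k}$, where
$T^v=T_1^{v_1}\cdots T_k^{v_k}$, to a stationary law indexed by $\Z^k$. The
resulting shift system produces the same sequence $\alpha$. Now
$\alpha\in\cC_d$ for some $d$, and $\alpha$ is an approximate $k$-step
nilsequence by Theorem~\ref{thm:Fra}(a). Apply Theorem~\ref{thm:main} with
$r=1$ and $s=0$.
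\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
After rescaling and passing to the natural extension, we may assume that
$\|f_j\|_\infty\le1$ and that the $T_{i,j}$ generate an action
$(T^v)_{v\in\Z^{mk}}$. Let $d$ be the largest of $mk$, $k+1$ and the degrees of
the $Q_{i,j}$, and let $D=d!$. Each $Q_{i,j}$ is an integer combination of the
polynomials $\binom x0,\dots,\binom xd$, so $DQ_{i,j}\in\Z[x]$.

Give $X\times\{0,\dots,D-1\}^{mk}$ the product of $\mu$ and the uniform
measure, and define a measure preserving action on it by
\[
S^v(x,u)=\big(T^{\lfloor(u+v)/D\rfloor}x,\ (u+v)\bmod D\big),
\]
where the operations are taken coordinatewise. Then
$S^{Dv}=T^v\times\mathrm{id}$. Using $S$ and the polynomials $DQ_{i,j}$, we see
that $\alpha\in\cC_d$. By Theorem~\ref{thm:Fra}(b), $\alpha$ is an approximate
$\ell$-step nilsequence with $\ell$ depending only on $d$. Apply
Theorem~\ref{thm:main}.
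\end{proof}

\section{An open question}\label{sec:open}

The primes enter the proof of Theorem~\ref{thm:main} only through the periodic
weights of Lemma~\ref{lem:model}. Le, Moreira and Richter also ask about
decompositions along polynomial subsequences \cite[Question 1]{LMR}, and we do
not know whether similar weights exist in that setting.

\begin{question}
Let $Q\in\Z[x]$ be non-constant with $Q(\N)\subset\N$, and let $d\in\N$ and
$\delta>0$. Is there a weight $\nu$ such that
$|\M(a\circ Q)-\M(\nu a)|\le\delta$ for all $a\in\cC_d$?
\end{question}

\end{document}
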